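\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\GE}{\Gamma\mathcal{E}}
\newcommand{\Mz}{\mathbb{M}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[CLSI for subordinated sub-Laplacians]{Subordination and logarithmic
Sobolev inequality for matrix valued functions: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gao, Junge and
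LaRacuente that the fractional powers of a sub-Laplacian on a compact
Riemannian manifold satisfy the gradient condition $\GE$ and the complete
logarithmic Sobolev inequality. The proof uses neither subelliptic estimates
nor noncommutative differential calculus. As applications we recover their
density theorem for matrix algebras and a version of Talagrand's inequality.
\end{abstract}
\maketitle

\section{Introduction}

Logarithmic Sobolev inequalities relate the geometry of a space to the speed
at which a diffusion on it reaches equilibrium. Since the work of Gross
\cite{Gr}, much of their strength has come from stability under tensor
products, and Otto and Villani \cite{OV} showed that they imply Talagrand's
transport inequality. On a compact manifold the classical proof starts from
heat kernel bounds and ends by removing a defect term with Rothaus' lemma. For
matrix valued functions this last step breaks down \cite{BR,GJL}. Gao, Junge
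and LaRacuente \cite{GJL} found a way around it for subordinated generators,
and our aim is to give an elementary proof of their result.

Let $e^{-tB}$ be a semigroup of self-adjoint unital completely positive maps on
a finite von Neumann algebra $(M,\tau)$, and let $E$ be the conditional
expectation onto its fixed points. The \emph{gradient form} and the
\emph{Fisher information} are
\[
 2\Gamma_B(x,y)=B(x)^*y+x^*B(y)-B(x^*y),\qquad
 \I_B(\rho)=\tau(B(\rho)\ln\rho).
\]
The gradient condition $\la$-$\GE$ and the \emph{complete logarithmic Sobolev
inequality} $\la$-CLSI ask, respectively, that
\begin{equation}\label{two}
 \la\,\Gamma_{I-E}(x,x)\le\Gamma_B(x,x)
 \qquad\text{and}\qquad
 \la\,D(\rho\|E\rho)\le\I_B(\rho)
\end{equation}
hold for matrices $x$ and $\rho\ge0$ of every size over $M$. Here $D$ is the
relative entropy; see Definition~\ref{def} for the domains.

Now let $\M$ be a compact Riemannian manifold without boundary, of dimension
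$d\ge1$, with normalized volume $\mu$. Smooth real vector fields
$X=\{X_1,\dots,X_r\}$ form a \emph{H\"ormander system} of step $l$ if the
brackets $[X_{j_1},[X_{j_2},\dots,X_{j_k}]\cdots]$ of length $1\le k\le l$ span
every tangent space. The sub-Laplacian $\Delta_X=\sum_jX_j^*X_j$ generates a
semigroup $S_t=e^{-t\Delta_X}$ on $L_\infty(\M)$, whose \emph{return time} is
\[
 t_0=\inf\{t>0:\|S_t-E\|_{1\to\infty}\le 1/2\}.
\]
The following is the main theorem of \cite{GJL}, stated there as Theorem~1.3
and in quantitative form as Theorem~4.4.

\begin{theorem}\label{main}
Let $X$ be a H\"ormander system of step $l$ on $\M$. Then
$\|S_t\|_{1\to\infty}\le Ct^{-dl/2}$ for $0<t\le1$, and $0<t_0<\infty$. For
every $0<\theta<1$ the generator $\Delta_X^\theta$ satisfies $\la$-$\GE$ and
$\la$-CLSI with
\[
 \la=\tfrac12(1-\theta)\,t_0^{-\theta}.
\]
\end{theorem}

The constant in \cite{GJL} is of order $\theta^2(1-\theta)t_0^{-\theta}$. The
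proof there obtains the return time from the Rothschild--Stein estimate
\cite{RS}, the Hardy--Littlewood--Sobolev inequality and Varopoulos' theorem
\cite{VSC}. It then compares gradient forms by means of Hilbert $W^*$-modules.
Finally it passes from $\GE$ to CLSI using a derivation into a larger von
Neumann algebra and double operator integrals.

Much more is now known about CLSI. It holds for the Laplace--Beltrami operator
\cite{LJL,BGJ} and for all self-adjoint generators on matrix algebras
\cite{GR}; see \cite{GW} for a recent finite dimensional criterion. Gao, Junge,
LaRacuente and Li \cite{GJLL} proved it for $\Delta_X$ itself, by an entropy
argument that takes ultracontractivity and the spectral gap as input. We do not
recover this endpoint. Conversely, these results do not give $\GE$. That
condition fails at $\theta=1$, because
$\Gamma_{\Delta_X}(f,f)=\sum_j|X_jf|^2$ vanishes at a maximum of $f$.

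Our proof has two steps. First, we average a function along commutators of the
flows of the $X_j$. Two estimates for this average, one from the fundamental
theorem of calculus and one from the inverse function theorem, give Nash's
inequality and hence a finite return time. Second, we observe that for $t>t_0$
the map $R_t=2S_t-E$ is unital and completely positive, and that
\begin{equation}\label{split}
 I-S_t=\tfrac12(I-E)+\tfrac12(I-R_t).
\end{equation}
Both $\Gamma_B$ and $\I_B$ are linear in $B$, and both are positive for
$B=I-R_t$. Integrating \eqref{split} in $t$ therefore gives the two
inequalities \eqref{two} at once, and neither has to be deduced from the other.
The only noncommutative inequalities we use are the Kadison--Schwarz inequality
and the positivity of relative entropy.

Most of the ingredients have a history. The idea of integrating a large time
bound against the subordinating measure is taken from
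\cite[Proposition~3.9]{GJL}, which builds on the return time estimates of
Saloff-Coste \cite{SC1}. The splitting \eqref{split} is Doeblin's classical
device, and completely positive versions of it are used in \cite{GR,GJLL}. The
positivity of Fisher information is due to Spohn \cite{Sp}; see
\cite[Proposition~4.14]{MR} for the related fact that entropy decay survives
the addition of a compatible generator. Our commutators of flows are the
approximate exponentials of Nagel, Stein and Wainger \cite{NSW}, see also
\cite{MaMi}. Estimating functions along such flows goes back to H\"ormander
\cite{Ho}. The closest work is that of Lanconelli and Morbidelli \cite{LM} and
Montanari and Morbidelli \cite{MM}, who prove Poincar\'e and subelliptic
inequalities in this way from a description of the Carnot--Carath\'eodory
balls. No such description is needed here. The passage from averaging operators
to Nash's inequality is the pseudo-Poincar\'e method \cite{Ro,SC2}, and the
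heat kernel bound then follows by Nash's argument \cite{Na}. Our contribution
is to show that these elementary tools suffice for the whole theorem.

The same point of view gives the density theorem
\cite[Theorems~1.5 and~5.4]{GJL} without Lie groups.

\begin{theorem}\label{dense}
Let $A$ generate a semigroup of self-adjoint unital completely positive maps on
$\Mz_m$.
\begin{enumerate}
\item[i)] For every $\eps>0$ the generator $A+\eps(I-E)$ satisfies $\eps$-$\GE$
and $\eps$-CLSI. In particular, the generators satisfying $\GE$ and CLSI are
dense.
\item[ii)] For every $0<\theta<1$ the generator $A^\theta$ satisfies
$\la$-$\GE$ and $\la$-CLSI for some $\la>0$.
\end{enumerate}
\end{theorem}

Section~2 contains the algebraic step. Section~3 contains the analytic step and
completes the proof of Theorem~\ref{main}, according to the following chart.
\[
\begin{array}{ccccc}
 \text{H\"ormander system}&\overset{\ref{nash}}{\Longrightarrow}&
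 \text{Nash inequality}&\overset{\ref{return}}{\Longrightarrow}&
 t_0<\infty\\[2pt]
 &&&&\Downarrow\\[2pt]
 &&\text{$\GE$ and CLSI for }\Delta_X^\theta&
 \overset{\ref{power}}{\Longleftarrow}&S_t\ge_{cp}\frac12E\ \ (t>t_0)
\end{array}
\]
Sections~4 and~5 give the applications. Numbered statements of \cite{GJL} refer
to the arXiv version of July 2018.

\section{Gradient forms and subordination}

\subsection{Markov maps and Fisher information}
Let $M$ be a von Neumann algebra with a normal faithful tracial state $\tau$,
and let $L_2(M)$ be its completion for $\langle x,y\rangle=\tau(x^*y)$. For
Theorem~\ref{main} only the algebras $L_\infty(\M;\Mz_m)$ are needed. A
\emph{Markov map} is a normal unital completely positive map $R:M\to M$ which
is self-adjoint on $L_2(M)$. We write $S\le_{cp}T$ if $T-S$ is completely
positive.

Let $e^{-tB}$ be a semigroup of Markov maps, always assumed strongly continuous
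on $L_2(M)$. The trace preserving conditional expectation $E$ onto its
fixed-point algebra acts on $L_2(M)$ as the orthogonal projection onto
$\ker B$. With $D(\rho\|\sigma)=\tau(\rho\ln\rho-\rho\ln\sigma)$ we have
\begin{equation}\label{ent}
 D(\rho\|E\rho)=\tau(\rho\ln\rho)-\tau(E\rho\ln E\rho).
\end{equation}
We keep the same letter for a map and for its entrywise extension to
$\Mz_m(M)$.

\begin{defi}\label{def}
The generator $B$ satisfies
\begin{enumerate}
\item[a)] $\la$-$\GE$ if $\la\Gamma_{I-E}(x,x)\le\Gamma_B(x,x)$ for all $m$ and
all $x\in\Mz_m(M)$ with $x,x^*x\in\dom B$;
\item[b)] $\la$-CLSI if $\la D(\rho\|E\rho)\le\I_B(\rho)$ for all $m$ and all
positive invertible $\rho\in\Mz_m(M)\cap\dom B$.
\end{enumerate}
\end{defi}

If $x$ has a single nonzero row $(x_1,\dots,x_m)$, then a) reads
$\la[\Gamma_{I-E}(x_j,x_k)]\le[\Gamma_B(x_j,x_k)]$. Thus a) gives
$\la\Gamma_{I-E}\le_{cp}\Gamma_B$ in the sense of \cite{GJL}, on every
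$^*$-subalgebra of $M\cap\dom B$. For non-invertible $\rho$ the Fisher
information is defined as the limit along $\rho+\eta1$, $\eta\downarrow0$.
Since \eqref{ent} is norm continuous, b) extends to such $\rho$.

\begin{lemma}\label{pos}
Let $R$ be a Markov map, $x\in M$, and $\rho\in M$ positive and invertible.
Then
\begin{enumerate}
\item[i)] $2\Gamma_{I-R}(x,x)\ge|x-Rx|^2\ge0$;
\item[ii)] $\I_{I-R}(\rho)\ge0$;
\item[iii)] $\I_{I-E}(\rho)\ge D(\rho\|E\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i) we expand
\[
 2\Gamma_{I-R}(x,x)=|x-Rx|^2+\big(R(x^*x)-R(x)^*R(x)\big).
\]
The last bracket is positive by the Kadison--Schwarz inequality.

For ii) we may assume, by norm approximation, that $\rho=\sum_ia_ip_i$ has
finite spectrum, with spectral projections $p_i$. The numbers
$w_{ij}=\tau(p_iR(p_j))$ are nonnegative and symmetric, and
$\sum_jw_{ij}=\tau(p_i)$. Hence
\[
 \I_{I-R}(\rho)=\sum_{i,j}w_{ij}(a_i-a_j)\ln a_i
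 =\frac12\sum_{i,j}w_{ij}(a_i-a_j)(\ln a_i-\ln a_j)\ge0.
\]

For iii) we argue as in \cite{BR,GJL}. By \eqref{ent} the difference of the two
sides is $D(E\rho\|\rho)$. This is nonnegative because $E\rho$ and $\rho$ have
the same trace.
\end{proof}

\subsection{Subordinated generators}
Let $T_t=e^{-tA}$ be a semigroup of Markov maps. Let $\nu\ne0$ be a positive
measure on $(0,\infty)$ with $\int\min(1,t)\,d\nu(t)<\infty$, and put
\[
 \Phi(a)=\int_0^\infty(1-e^{-ta})\,d\nu(t),\qquad B=\Phi(A),\qquad
 B_\eps=\int_{(\eps,\infty)}(I-T_t)\,d\nu(t).
\]
Dominated convergence in the spectral theorem gives
\begin{equation}\label{conv}
 \lim_{\eps\to0}\|B_\eps x-Bx\|_2=0,\qquad x\in\dom B.
\end{equation}
Each $B_\eps$ has the form $c(I-R)$ with $c\ge0$ and $R$ Markov. So the maps
$e^{-sB_\eps}$ are Markov, and so are their strong limits $e^{-sB}$. Since
$\ker B=\ker A$, the generators $A$ and $B$ have the same conditional
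expectation $E$.

\begin{prop}\label{sub}
Let $t_0>0$ and suppose that $T_t\ge_{cp}\frac12E$ for all $t>t_0$. Then
$B=\Phi(A)$ satisfies $\la$-$\GE$ and $\la$-CLSI with
$\la=\frac12\nu((t_0,\infty))$.
\end{prop}

\begin{proof}
The hypothesis passes to $\Mz_m(M)$, so it suffices to treat $m=1$. For $t>t_0$
the map $R_t=2T_t-E$ is Markov, and $I-T_t=\frac12(I-E)+\frac12(I-R_t)$. Thus
for $0<\eps<t_0$
\[
 B_\eps=\la(I-E)+\int_{(\eps,t_0]}(I-T_t)\,d\nu(t)
 +\frac12\int_{(t_0,\infty)}(I-R_t)\,d\nu(t).
\]
The gradient form and the Fisher information are linear in the generator. By
Lemma~\ref{pos},
\[
 \Gamma_{B_\eps}(x,x)\ge\la\Gamma_{I-E}(x,x),\qquad
 \I_{B_\eps}(\rho)\ge\la\I_{I-E}(\rho)\ge\la D(\rho\|E\rho).
\]
For $x$ and $\rho$ as in Definition~\ref{def}, \eqref{conv} shows that
$\Gamma_{B_\eps}(x,x)\to\Gamma_B(x,x)$ in $L_2(M)$ and
$\I_{B_\eps}(\rho)\to\I_B(\rho)$. The positive cone of $L_2(M)$ is closed, so
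both inequalities pass to the limit.
\end{proof}

\begin{cor}\label{power}
Under the same hypothesis, $A^\theta$ satisfies $\la$-$\GE$ and $\la$-CLSI with
$\la=\frac12(1-\theta)t_0^{-\theta}$, for every $0<\theta<1$.
\end{cor}

\begin{proof}
By scaling, $\Phi(a)=a^\theta$ for $d\nu=c_\theta t^{-1-\theta}dt$, where
\[
 \frac1{c_\theta}=\int_0^\infty\frac{1-e^{-t}}{t^{1+\theta}}\,dt
 \le\int_0^\infty\frac{\min(1,t)}{t^{1+\theta}}\,dt=\frac1{\theta(1-\theta)}.
\]
Therefore
$\nu((t_0,\infty))=c_\theta t_0^{-\theta}/\theta\ge(1-\theta)t_0^{-\theta}$.
\end{proof}

\begin{rem}
The gradient form extends to $x\in\dom B^{1/2}$ by the formula
$\Gamma_B(x,x)=\int\Gamma_{I-T_t}(x,x)\,d\nu(t)$. The integral converges in
$L_1(M)$, because the integrand is positive with trace
$\langle x,(I-T_t)x\rangle$. The same splitting gives $\la$-$\GE$ on this
larger domain.
\end{rem}

\section{Kernel estimates on Riemannian manifolds}

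Fix a H\"ormander system $X$ of step $l$ on $\M$ and write
$\|Xf\|_2^2=\sum_j\|X_jf\|_2^2$. As usual, $\Delta_X$ is the self-adjoint
operator given by the closure of this form on $C^\infty(\M)$. By the chain rule
the closure is a Dirichlet form, and it vanishes on constants. Thus
$S_t=e^{-t\Delta_X}$ is positivity preserving, unital and contractive on every
$L_p(\M)$, by the Beurling--Deny criteria \cite[Section~1.3]{Da}. On a
commutative algebra positive maps are completely positive, so the $S_t$ are
Markov maps. The letter $C$ denotes constants which depend only on $\M$ and
$X$.

\subsection{Commutators of flows}
We write $\exp(tY)$ for the flow of a vector field $Y$. The first lemma is
classical \cite{NSW,MaMi}. It says that one can move in the direction of a
bracket using only the flows of the $X_j$.

\begin{lemma}\label{flow}
Let $Y$ be a bracket of length $k$. There is a $C^1$ map
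$(s,p)\mapsto\psi_s(p)$ from $\rz\times\M$ to $\M$ such that
\begin{enumerate}
\item[i)] $\psi_0=\id$ and $\partial_s\psi_s|_{s=0}=Y$;
\item[ii)] for $s\ge0$, $\psi_s$ is a composition of a fixed number of maps
$\exp(\pm s^{1/k}X_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_t$ be a word in the flows $\exp(\pm tX_j)$. The Taylor series at
$t=0$ of $f\mapsto f\circ\varphi_t$ is a formal power series whose coefficients
are differential operators. It is the product, in reverse order, of the
corresponding series $e^{\pm tX_j}$. We claim that some word has series
$1+t^kY+O(t^{k+1})$. This is clear for $k=1$. If $V$ is such a series and
$U=e^{tX_j}$, then
\[
 UVU^{-1}V^{-1}=1+[U-1,V-1]\,U^{-1}V^{-1}=1+t^{k+1}[X_j,Y]+O(t^{k+2}),
\]
and the claim follows by induction.

With this word put $\psi_s=\varphi_{s^{1/k}}$ for $s\ge0$, and
$\psi_s=\exp(sY)$ for $s<0$. Let $f$ be smooth. Taylor's formula gives
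$f\circ\varphi_t=f+t^kg(t,\cdot)$, where $g$ is smooth on $\rz\times\M$ and
$g(0,\cdot)=Yf$. For $s=t^k$ with $t>0$ we get
\[
 \partial_s(f\circ\psi_s)=g(t,\cdot)+\frac tk\,\partial_tg(t,\cdot).
\]
This tends uniformly to $Yf$ as $s\downarrow0$, which is also the limit as
$s\uparrow0$. The derivatives of $f\circ\psi_s$ in $p$ are clearly continuous
in $(s,p)$. Hence $f(\psi_s(p))$ is $C^1$ for every smooth $f$, and its
$s$-derivative at $0$ is $Yf(p)$.
\end{proof}

\subsection{From averaging to Nash's inequality}

\begin{prop}\label{nash}
For all $0<h\le2$ and $f\in\dom\Delta_X^{1/2}$,
\begin{equation}\label{eqnash}
 \|f\|_2^2\le h\|Xf\|_2^2+Ch^{-dl/2}\|f\|_1^2.
\end{equation}
\end{prop}

\begin{proof}
By density we may assume that $f$ is smooth. Let $Y_1,\dots,Y_n$ be the
brackets of length at most $l$, and let $\psi^1,\dots,\psi^n$ be given by
Lemma~\ref{flow}. Define
\[
 \Psi_s=\psi^1_{s_1}\circ\cdots\circ\psi^n_{s_n},\qquad
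 K_\eps f=\eps^{-n}\int_{[0,\eps]^n}f\circ\Psi_s\,ds.
\]
We show that there is $0<\eps_0\le1$ such that for $0<\eps\le\eps_0$
\begin{equation}\label{av}
 \|f-K_\eps f\|_2\le C\eps^{1/l}\|Xf\|_2,\qquad
 \|K_\eps f\|_\infty\le C\eps^{-d}\|f\|_1.
\end{equation}

For the first estimate, consider the operators $Uf=f\circ\exp(tX_j)$ with
$|t|\le1$. They are uniformly bounded on $L_2(\M)$, since the Jacobians of
these flows are bounded above and below. Hence
\[
 \|Uf-f\|_2=\Big\|\int_0^t(X_jf)\circ\exp(vX_j)\,dv\Big\|_2
 \le C|t|\,\|Xf\|_2.
\]
For $s\in[0,\eps]^n$ we have $f\circ\Psi_s=U_1\cdots U_qf$, with a fixed number
$q$ of such operators, each with $|t|\le\eps^{1/l}$. Now write
\[
 f\circ\Psi_s-f=\sum_{i=1}^qU_1\cdots U_{i-1}(U_if-f),
\]
take norms, and average over $s$.

For the second estimate, fix $p_0\in\M$. The vectors
$\partial_{s_i}\Psi_s(p_0)|_{s=0}=Y_i(p_0)$ span the tangent space. Split the
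variables as $s=(s',s'')\in\rz^d\times\rz^{n-d}$, so that the vectors belonging
to $s'$ form a basis. By the inverse function theorem,
\[
 (s',s'',p)\longmapsto(\Psi_s(p),s'',p)
\]
is a $C^1$ diffeomorphism near $(0,0,p_0)$. Consequently, for small $\eps$, for
$s''\in[0,\eps]^{n-d}$ and for $p$ in a fixed neighborhood of $p_0$, the map
$s'\mapsto\Psi_s(p)$ is injective on $[0,\eps]^d$, and its Jacobian is
uniformly bounded away from $0$. A change of variables gives
\[
 \int_{[0,\eps]^d}|f(\Psi_s(p))|\,ds'\le C\|f\|_1.
\]
Integration in $s''$ contributes a factor $\eps^{n-d}$. Finitely many of these
neighborhoods cover $\M$, and \eqref{av} is proved.

Finally,
\[
 \|f\|_2^2=\langle f,f-K_\eps f\rangle+\langle f,K_\eps f\rangle
 \le\tfrac12\|f\|_2^2+\tfrac12\|f-K_\eps f\|_2^2+\|f\|_1\|K_\eps f\|_\infty.
\]
By \eqref{av} this yields
$\|f\|_2^2\le C\eps^{2/l}\|Xf\|_2^2+C\eps^{-d}\|f\|_1^2$. Take
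$\eps=(ch)^{l/2}$, where $c>0$ is so small that $Cc\le1$ and
$(2c)^{l/2}\le\eps_0$.
\end{proof}

\subsection{The return time}

\begin{prop}\label{return}
We have $\|S_t\|_{1\to\infty}\le Ct^{-dl/2}$ for $0<t\le1$, and
$\|S_t-E\|_{1\to\infty}$ decreases to $0$ as $t\to\infty$. Moreover, $E$ is the
average over each connected component of $\M$.
\end{prop}

\begin{proof}
Put $a=dl/2$. Let $f\in L_2(\M)$ with $\|f\|_1\le1$, and let
$u(t)=\|S_tf\|_2^2$. Then $u'(t)=-2\|XS_tf\|_2^2$ and $\|S_tf\|_1\le1$. For
$0<t\le1$ we apply \eqref{eqnash} to $S_tf$ with $h=2t/(a+1)$ and obtain
\[
 \big(t^{a+1}u(t)\big)'=t^a\big((a+1)u(t)+tu'(t)\big)\le C.
\]
Since $u$ is bounded, integration from $0$ gives $u(t)\le Ct^{-a}$. By duality
$\|S_t\|_{2\to\infty}=\|S_t\|_{1\to2}\le Ct^{-a/2}$, and the first assertion
follows from $S_t=S_{t/2}S_{t/2}$.

In particular $S_1$ has a bounded kernel, so it is compact on $L_2(\M)$. Its
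spectrum lies in $[0,1]$, and $E$ is its spectral projection at $1$. Hence
$\gamma=\|S_1-E\|_{2\to2}<1$, and for integers $j\ge1$
\[
 \|S_{j+2}-E\|_{1\to\infty}=\|S_1(S_1-E)^jS_1\|_{1\to\infty}\le C\gamma^j.
\]
The norm is non-increasing in time because $S_{t+s}-E=S_s(S_t-E)$.

If $f\in\ker\Delta_X$, then $X_jf=0$ for all $j$ in the sense of distributions.
Hence $Yf=0$ for every bracket $Y$. The brackets span the tangent spaces, so
$df=0$ and $f$ is locally constant. The converse is clear, and this
identifies $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{return} gives the kernel estimate and $t_0<\infty$. Also
$t_0>0$, since $S_t\to I$ strongly on $L_2(\M)$ as $t\to0$. Let $\kappa_t\ge0$
and $\kappa_\infty$ be the kernels of $S_t$ and $E$. For $t>t_0$ we have
$|\kappa_t-\kappa_\infty|\le\frac12$ almost everywhere. If $\M$ is connected
then $\kappa_\infty=1$, and in general each value of $\kappa_\infty$ is either
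$0$ or at least $1$. It follows that $\kappa_t\ge\frac12\kappa_\infty$. An
integral operator with nonnegative kernel is completely positive. Thus
$S_t\ge_{cp}\frac12E$ for $t>t_0$, and Corollary~\ref{power} completes the
proof.
\end{proof}

\section{Representations and density}

\subsection{Group actions}
Let $G$ be a compact connected Lie group with Haar measure $\mu$. A generating
set $X$ of its Lie algebra gives a H\"ormander system of right invariant vector
fields, and the kernel of $S_t$ has the form $\kappa_t(gh^{-1})$. For a
continuous trace preserving action $\alpha$ of $G$ on $(M,\tau)$, the
transferred semigroup of \cite{GJL} is
\[
 T_t=e^{-tA}=\int_G\kappa_t(g)\,\alpha_g\,d\mu(g).
\]

\begin{cor}
For every such action and every $0<\theta<1$, the generator $A^\theta$
satisfies $\la$-$\GE$ and $\la$-CLSI with the constant of Theorem~\ref{main}.
\end{cor}

\begin{proof}
Since $\kappa_t\to1$ in $L_\infty(G)$, we have $E=\int\alpha_g\,d\mu(g)$. For
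$t>t_0$ the map $T_t-\frac12E=\int(\kappa_t(g)-\frac12)\alpha_g\,d\mu(g)$ is
completely positive. Apply Corollary~\ref{power}.
\end{proof}

\subsection{Matrix algebras}

\begin{proof}[Proof of Theorem~\ref{dense}]
Write $T_t=e^{-tA}$. For i), note that $B=A+\eps(I-E)$ generates the Markov
maps $e^{-\eps t}T_t+(1-e^{-\eps t})E$. It has the same kernel as $A$, and
$\|A-B\|_{2\to2}\le\eps$. Since $A=\lim_{t\to0}(I-T_t)/t$, Lemma~\ref{pos}
gives $\Gamma_A(x,x)\ge0$ and $\I_A(\rho)\ge0$ at every matrix level. By
linearity, $\Gamma_B(x,x)\ge\eps\Gamma_{I-E}(x,x)$ and
$\I_B(\rho)\ge\eps D(\rho\|E\rho)$.

For ii), let $N$ be the fixed-point algebra. Its commutant $N'$ is isomorphic
to a direct sum of matrix algebras. It is therefore spanned by a finite group
$H$ of unitaries, namely the signed permutation matrices in each summand. Then
$E(x)=|H|^{-1}\sum_{u\in H}uxu^*$, and so $I\le_{cp}|H|E$. (This is the
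finiteness of the completely bounded index used in \cite{GR}.) Composing with
$T_t$ gives $0\le_{cp}T_t\le_{cp}|H|E$.

By Choi's theorem \cite{Ch}, a map $T$ on $\Mz_m$ is completely positive if and
only if the matrix $\chi_T=[T(e_{ij})]_{i,j}$ is positive. Hence $\chi_{T_t}$
is supported on the range of $\chi_E$, where $\chi_E$ is positive definite.
Since $\chi_{T_t}\to\chi_E$ as $t\to\infty$, we get
$\chi_{T_t}\ge\frac12\chi_E$ for all large $t$. Corollary~\ref{power} applies.
\end{proof}

\section{Deviation inequalities}

In \cite[Section~6]{GJL} Talagrand's inequality is deduced from the logarithmic
Sobolev inequality through a noncommutative Wasserstein $2$-distance. That
route also covers tensor powers, and we do not revisit it. For a generator with
$\GE$, such as $\Delta_X^\theta$, the inequality for the Wasserstein
$1$-distance has a direct proof. We use Pinsker's inequality
$\|\rho-\sigma\|_1^2\le2D(\rho\|\sigma)$, valid for positive $\rho,\sigma$ of
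trace one \cite{HOT}.

\begin{cor}
Let $B$ satisfy $\la$-$\GE$ with $\la>0$. Let $f=f^*\in M$ satisfy
$f,f^2\in\dom B$, $Ef=0$ and $\Gamma_B(f,f)\le1$. Then for every positive
$\rho$ of trace one,
\[
 |\tau(\rho f)|\le2\sqrt{D(\rho\|E\rho)/\la}.
\]
Consequently, for nonzero projections $e_1,e_2\in M$ and $h>0$,
\[
 \Big|\frac{\tau(e_1f)}{\tau(e_1)}-\frac{\tau(e_2f)}{\tau(e_2)}\Big|\ge h
 \quad\Longrightarrow\quad\tau(e_1)\tau(e_2)\le e^{-\la h^2/8}.
\]
The same holds at every matrix level.
\end{cor}

\begin{proof}
By Lemma~\ref{pos} i), $f^2\le2\Gamma_{I-E}(f,f)\le2/\la$. Therefore
\[
 |\tau(\rho f)|=|\tau((\rho-E\rho)f)|\le\sqrt{2/\la}\,\|\rho-E\rho\|_1,
\]
and Pinsker's inequality gives the first assertion. Apply it to
$\rho_i=e_i/\tau(e_i)$. By \eqref{ent} we have
$D(\rho_i\|E\rho_i)\le-\ln\tau(e_i)$, and hence
\[
 h^2\le2|\tau(\rho_1f)|^2+2|\tau(\rho_2f)|^2
 \le-\frac8\la\ln\big(\tau(e_1)\tau(e_2)\big).\qedhere
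\]
\end{proof}

\end{document}
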